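\documentclass[12pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Hq}{\mathbb H}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\HP}{\mathbb{HP}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\Gro}{\widetilde{\operatorname{Gr}}}
\newcommand{\SO}{\mathit{SO}}
\newcommand{\SP}{\mathit{Sp}}
\newcommand{\SU}{\mathit{SU}}
\newcommand{\Spin}{\mathit{Spin}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\un}{\mathfrak u}
\newcommand{\lsp}{\mathfrak{sp}}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fe}{\mathfrak e}
\newcommand{\ff}{\mathfrak f}
\newcommand{\fg}{\mathfrak g}
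\newcommand{\fh}{\mathfrak h}
\newcommand{\fk}{\mathfrak k}
\newcommand{\hG}{\widehat G}
\newcommand{\hg}{\widehat{\mathfrak g}}

\begin{document}

\title[Highest Weights and Cohomogeneity One]{Highest Weights and
Quaternionic K\"ahler Actions of Cohomogeneity One}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  A short proof is given of the classification, due to Dancer and Swann,
  of compact quaternionic K\"ahler manifolds on which a semi-simple group
  acts with cohomogeneity one.  That the metric is symmetric follows from
  a comparison of orders of poles on the twistor space.  The list of
  groups is then read off from a single slice representation.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
\label{sec:introduction}
An isometric action of a compact Lie group~$G$ on a Riemannian
manifold~$M$ has cohomogeneity one when its principal orbits are
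hypersurfaces.  For quaternionic K\"ahler manifolds, whose holonomy lies
in $\SP(n)\SP(1)$, such actions are rare.  Dancer \&\ Swann~\cite{DS}
proved that if $M$ is compact and $G$ is semi-simple, then $M$ is one of
the symmetric spaces of Wolf~\cite{Wolf}, and they listed the pairs
$(M,G)$ that occur.  The purpose of this paper is to prove both statements
by elementary means.  The result is Theorem~\ref{thm:main}.

The idea is to work at one point.  A maximal torus of~$G$ has only
finitely many fixed points in~$M$, so the twistor space~$Z$ has a
distinguished point~$z$ of highest weight.  Sections of the contact line
bundle of~$Z$ are complexified Killing fields, and we construct enough of
them to span $T_zZ$: we multiply the section of highest weight by affine
coordinates centred at~$z$, and a comparison of weights shows that the
products have no poles.  Thus $M$ is homogeneous, and an element of a
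torus provides the geodesic symmetry.  This occupies
\S\S\ref{sec:fixed}--\ref{sec:symmetric}.  The groups are determined in
\S\S\ref{sec:orbit}--\ref{sec:classification} from the slice
representation at the point of~$M$ below~$z$.

The proof in~\cite{DS}, which followed partial results of Alekseevsky \&\
Podest\`a~\cite{AP}, distinguishes three types of action of~$G^{\C}$
on~$Z$.  It computes cohomogeneities of adjoint orbits and appeals to
Beauville~\cite{Beauville}, Brylinski \&\ Kostant~\cite{BK}, LeBrun \&\
Salamon~\cite{LS} and the classifications in dimensions four and eight.
Podest\`a \&\ Verdiani~\cite{PV} later showed that, for positive scalar
curvature, $M$ is symmetric without the assumption of semi-simplicity, and
Kollross~\cite{Kollross} classified cohomogeneity-one actions on compact
irreducible symmetric spaces up to orbit equivalence.  None of these
results is used here.

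The work closest to ours concerns torus actions on contact Fano
manifolds.  The use of extremal fixed points, the extension of sections
from them and the identification of extremal weights with roots are due to
Buczy\'nski, Wi\'sniewski \&\ Weber~\cite{BWW}.  Occhetta, Romano, Sol\'a
Conde \&\ Wi\'sniewski \cite[Theorem~5.1]{ORSW} proved that such a
manifold is homogeneous if its automorphism group is reductive of rank at
least two and the extremal fixed components are points.  In rank at least
two, this contains our Theorem~\ref{thm:torus}.  Their proof relies on the
classification of $\C^*$-actions of bandwidth three, on equivariant
localisation and on the low-dimensional results of~\cite{BWW}.  Our
contribution is to replace all of this by
Proposition~\ref{prop:highest}(iii), whose proof takes one paragraph.  The
step from sections to an open orbit is as in \cite[\S1]{Beauville}, and
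circle actions with the tangent weights found in~\S\ref{sec:symmetric}
also appear in work of Fu \&\ Hwang~\cite{FH}.

Recent preprints of OpenAI~\cite{OpenAI} and of Hu, Liu \&\
Wan~\cite{HLW} give proofs of the full LeBrun--Salamon conjecture, that
every compact quaternionic K\"ahler manifold of positive scalar curvature
is symmetric; see Fu~\cite{Fu} for a simplified account.  These arguments
are much longer than ours, and rest on the deformation theory of rational
curves in~$Z$ and the degenerations of those curves.  We make no use of
them.  The hyperK\"ahler and $3$-Sasakian results of~\cite{DS} are not
considered here.

\section{Hypotheses}
\label{sec:hypotheses}
Throughout, $M$ is a compact connected quaternionic K\"ahler manifold of
dimension~$4n$; for $n=1$ this means self-dual and Einstein.  We take the
scalar curvature to be positive.  This is automatic if a compact connected
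semi-simple group acts non-trivially by isometries, since otherwise
Bochner's theorem makes all Killing fields parallel, and so they commute.
Let $\hG$ be the identity component of the isometry group, $G$ a
non-trivial closed connected subgroup, and $T$ a maximal torus of~$G$.
The Lie algebras of $\hG$ and~$G$ are $\hg$ and~$\fg$.

We need two basic facts about the twistor space $\pi\colon Z\to M$.  They
are due to Salamon \cite[\S\S4, 6]{Salamon}; see also~\cite{NT}.
\begin{enumerate}
\item[(Z1)] $Z$ is a projective manifold of complex dimension $2n+1$.  The
  horizontal distribution~$F$ is holomorphic, and $L=TZ/F$ is ample.
  Write $\theta\colon TZ\to L$ for the quotient map.  If $z$ is the
  complex structure~$I$ of a quaternionic triple $I,J,K$ on~$T_xM$, then
  $d\pi$ identifies $F_z$ with $(T_xM,I)$, and the form
  $\omega(X,Y)=\theta([X,Y])$ on~$F_z$ with a non-zero multiple of
  $g(JX,Y)+ig(KX,Y)$.  In particular, $\omega$ is non-degenerate.
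\item[(Z2)] $\hG$ acts holomorphically on~$Z$ preserving~$F$, and
  $X\mapsto s_X=\theta(X)$ is an equivariant isomorphism
  $\hg^{\C}\to H^0(Z,L)$.
\end{enumerate}
Here elements of $\hg^{\C}$ are viewed as holomorphic vector fields
on~$Z$.  We identify $\hg^{\C}$ with $H^0(Z,L)$ whenever convenient.  In a
local trivialisation of~$L$ we have $\omega=-d\theta|_F$, and
$0=\theta([X,Y])=-Y\theta(X)-d\theta(X,Y)$ for $X\in\hg^{\C}$ and $Y$ a
section of~$F$.  Hence, at a zero~$z$ of~$s_X$,
\begin{equation}
  \label{eq:contact}
  X_z\in F_z\quad\text{and}\quad
  \omega(X_z,Y)=ds_X(Y)\quad\text{for all $Y\in F_z$.}
\end{equation}

We shall also quote two classical lists.  First, $M$ is
simply-connected~\cite{Salamon}, so if it is symmetric then it is
homothetic to a Wolf space~\cite{Wolf}.  There is one of these for each
compact simple Lie algebra~$\fh$.  Its isometry algebra is~$\fh$ and its
isotropy algebra is $\lsp(1)\oplus\fk$, where $\lsp(1)$ belongs to a long
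root and $\fk$ is the centraliser of~$\lsp(1)$.  Table~\ref{tab:Wolf}
gives the data.  For fixed~$n$ the last column is strictly decreasing, so
a Wolf space is determined by $n$ and $\dim\fh$.

\begin{table}[htbp]
  \centering
  \begin{tabular}{cccc}
    \hline
    $\fh$ & $\fk$ & quaternionic dimension & $\dim\fh$\\
    \hline\hline
    $\lsp(n+1)$ & $\lsp(n)$ & $n\geqslant0$ & $(n+1)(2n+3)$\\
    $\su(n+2)$ & $\un(n)$ & $n\geqslant1$ & $(n+1)(n+3)$\\
    $\so(n+4)$ & $\lsp(1)\oplus\so(n)$ & $n\geqslant3$ & $(n+3)(n+4)/2$\\
    $\fg_2$ & $\lsp(1)$ & $2$ & $14$\\
    $\ff_4$ & $\lsp(3)$ & $7$ & $52$\\
    $\fe_6$ & $\su(6)$ & $10$ & $78$\\
    $\fe_7$ & $\so(12)$ & $16$ & $133$\\
    $\fe_8$ & $\fe_7$ & $28$ & $248$\\
    \hline
  \end{tabular}
  \medskip
  \caption{The Wolf spaces.}
  \label{tab:Wolf}
\end{table}

Second, by Montgomery, Samelson and Borel (see \cite[7.13]{Besse}), a
compact connected linear group that is transitive on a sphere is one of
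$\SO(m)$, $U(m)$, $\SU(m)$, $\SP(m)$, $\SP(m)U(1)$, $\SP(m)\SP(1)$ in its
standard representation, or $G_2$, $\Spin(7)$, $\Spin(9)$ acting on
$\R^7$, $\R^8$, $\R^{16}$.  This list is not needed
until~\S\ref{sec:orbit}.

\section{Fixed Points of a Maximal Torus}
\label{sec:fixed}

\begin{lemma}
  \label{lem:finite}
  Suppose $G$ acts with cohomogeneity one.  Then the fixed-point set $M^T$
  is finite.  For $x\in M^T$, the identity component~$G_x^0$ of the
  stabiliser is transitive on the unit sphere of the normal space to the
  orbit~$Gx$.
\end{lemma}

\begin{proof}
  As $T$ is a maximal torus, it fixes no non-zero vector of
  $T_x(Gx)=\fg/\fg_x$.  So the orbit has even dimension, and the normal
  sphere has odd dimension and is connected.  By the slice theorem,
  $G_x^0$ is transitive on this sphere.  If $T$ fixed a point of the
  sphere, the same reasoning would make the dimension of the sphere even.
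  Thus $T$ fixes no non-zero vector of~$T_xM$, and $x$ is isolated in the
  compact set~$M^T$.
\end{proof}

\begin{lemma}
  \label{lem:finite-Z}
  If $M^T$ is finite, then there are only finitely many $y\in Z^T$ for
  which $T$ acts non-trivially on~$L_y$.
\end{lemma}

\begin{proof}
  Such a point lies on one of the twistor lines over~$M^T$, and $L_y$ is
  isomorphic to the tangent space of that line.  So $T$ rotates the line
  non-trivially and fixes just two of its points.
\end{proof}

\section{Highest Weights on the Twistor Space}
\label{sec:highest}
Since $L$ is ample, the action of~$T$ on $(Z,L)$ extends to an algebraic
action of~$T^{\C}$.  On sections this is
$(t\cdot\sigma)(y)=t\,\sigma(t^{-1}y)$, so a weight vector that is
non-zero at a fixed point has the same weight as the fibre there.  Give
$\hg$ the invariant inner product defined by a faithful representation
of~$\hG$.  This product is rational on the integer lattice of~$T$, so
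every non-zero weight has a positive multiple that corresponds to a
one-parameter subgroup $\lambda\colon\C^*\to T^{\C}$.

Given~$\lambda$, we say that a vector has \emph{degree}~$d$ if
$\lambda(\tau)$ multiplies it by~$\tau^d$.  For $y\in Z$, put
$y_0=\lim_{\tau\to0}\lambda(\tau)y$ and let $d(y)\in\mathbb Z$ be the
degree of~$L_{y_0}$.  Suppose $L^r$ is very ample, and embed~$Z$ using a
basis of sections $\sigma_i$ of degrees~$d_i$.  Then
$\lambda(\tau)y=[\tau^{-d_i}\sigma_i(y)]$, so $y_0$ is obtained from~$y$ by
keeping only the non-zero coordinates of largest degree.  In particular,
\begin{equation}
  \label{eq:limit}
  r\,d(y)=\max\{\,\deg\sigma:
  \text{$\sigma\in H^0(Z,L^r)$ homogeneous, $\sigma(y)\ne0$}\,\}.
\end{equation}

\begin{proposition}
  \label{prop:highest}
  Suppose $M^T$ is finite.  Then there are a point $z\in Z^T$ and a
  section $s\in H^0(Z,L)$ of weight $\beta\ne0$, with $s(z)\ne0$, such
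  that the following hold for every one-parameter subgroup~$\lambda$ that
  is a positive multiple of~$\beta$\textup:
  \begin{enumerate}
  \item[(i)] no weight of $H^0(Z,L)$ is longer than~$\beta$, and $s$ spans
    the weight space of~$\beta$\textup;
  \item[(ii)] all degrees occurring in~$T_zZ$ are positive\textup;
  \item[(iii)] each $\xi\in T_z^*Z$ of degree~$-1$ is the differential of
    $s'/s$ for some $s'\in H^0(Z,L)$ with $s'(z)=0$.
  \end{enumerate}
\end{proposition}

\begin{proof}
  Choose $\ell$ so that $L^\ell$ and $L^{\ell+1}$ are very ample, and let
  $\chi$ be a weight of greatest length in $W=H^0(Z,L^\ell)$.  It is
  non-zero because $T$ acts non-trivially on~$Z$.  Let $\lambda$ be a
  positive multiple of~$\chi$.  By the Cauchy--Schwarz inequality, the
  weight space $W_\chi$ is the part of~$W$ of top degree.

  Let $U$ be the connected open set where $W_\chi$ does not vanish.
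  On~$U$ the map $y\mapsto y_0$ is the linear projection defined
  by~$W_\chi$, so it is continuous.  Its values are fixed points of~$T$ at
  which $L^\ell$ has weight~$\chi$.  By Lemma~\ref{lem:finite-Z} the map
  is constant, say with value~$z$.  Hence $W_\chi$ is spanned by one
  section~$S$, we have $U=\{S\ne0\}$, and $\chi=\ell\beta$ where $\beta$
  is the weight of~$L_z$.  The remaining weight vectors $\sigma\in W$ give
  affine coordinates $\sigma/S$ centred at~$z$.  These have negative
  degree and their differentials span~$T_z^*Z$, which proves~(ii).

  Take a weight vector $S'\in H^0(Z,L^{\ell+1})$ with $S'(z)\ne0$, and put
  $s=S'/S$.  The function $s^\ell/S$ on~$U$ is invariant, so it is
  everywhere equal to its value at~$z$.  Thus $s^\ell$ is a non-zero
  multiple of~$S$.  It follows that $s$ has no poles and that its zero set
  is $Z\setminus U$.  Taking $\ell$th powers of weight vectors in
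  $H^0(Z,L)$ now gives~(i).

  For~(iii), write $\xi=df$, where $f$ is a linear combination of the
  coordinates $\sigma/S$ of degree~$-1$.  We must show that $s'=fs$ has no
  poles.  Along each irreducible component~$D_j$ of $Z\setminus U$, let
  $s$ have order $q_j>0$ and let $f$ have order~$-p_j$.  Choose $i$ with
  $p_i/q_i$ maximal, and suppose for a contradiction that $p_i>q_i$.  Put
  $p=\ell p_i$ and $q=\ell q_i$.  The order of $f^qs^p$ along~$D_j$ is
  $pq_j-qp_j\geqslant0$, with equality for $j=i$.  So $f^qs^p$ is a
  holomorphic section of the very ample bundle~$L^p$, and it is non-zero
  at some point $y\in D_i$.  Its degree is $pa-q$, where $a=\deg s$.  Now
  $S(y)=0$, so \eqref{eq:limit} with $r=\ell$ gives $d(y)<a$.  As $d(y)$
  is an integer, \eqref{eq:limit} with $r=p$ gives
  \begin{equation*}
    pa-q\leqslant p\,d(y)\leqslant p(a-1).
  \end{equation*}
  Hence $p\leqslant q$, which is the required contradiction.
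\end{proof}

Let us note a consequence of~(ii).  Evaluation $\hg^{\C}\to T_zZ$
preserves degrees, so it kills all elements of degree at most zero.
Conjugation in $\hg^{\C}$ reverses degrees, so if $X$ has positive degree,
then the real element $X+\overline X$ takes the same value at~$z$ as~$X$.
Therefore
\begin{equation}
  \label{eq:orbit}
  T_z(Gz)=\{X_z:X\in\fg^{\C}\},\qquad
  T_z(\hG z)=\{X_z:X\in\hg^{\C}\}.
\end{equation}

\section{Symmetric Structures}
\label{sec:symmetric}
We keep the notation of Proposition~\ref{prop:highest} and put
$x=\pi(z)$.  If $s$ lies in~$\fg^{\C}$, then $\beta$ is a root of~$G$ and
we may take $\lambda$ to be its coroot~$\beta^\vee$.

\begin{proposition}
  \label{prop:symmetric}
  Suppose $M^T$ is finite and $s\in\fg^{\C}$, and let
  $\lambda=\beta^\vee$.  Then $\hG$ is transitive on~$M$, and
  $\lambda(-1)\in T$ is the geodesic symmetry at~$x$.
\end{proposition}

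\begin{proof}
  The line $L_z$ has degree $\langle\beta,\beta^\vee\rangle=2$.  As
  $\omega\colon F_z\times F_z\to L_z$ is equivariant and non-degenerate,
  the degrees in~$F_z$ come in pairs $b$, $2-b$.  These are positive
  integers, so all of~$F_z$ has degree~$1$.  Hence $\lambda(-1)$ acts as
  $-1$ on $F_z\cong T_xM$.

  It also follows that every linear form on~$F_z$ extends to a covector of
  degree~$-1$.  By Proposition~\ref{prop:highest}(iii) and~(Z2), each
  linear map $F_z\to L_z$ is then the restriction of $ds_X$ for some
  $X\in\hg^{\C}$ with $s_X(z)=0$.  Equation~\eqref{eq:contact} shows that
  the corresponding vectors~$X_z$ fill out~$F_z$.  The vector field
  defined by~$s$ is transverse to~$F_z$.  By~\eqref{eq:orbit}, the compact
  orbit $\hG z$ is open, so it is the whole of~$Z$.
\end{proof}

\begin{theorem}
  \label{thm:torus}
  Let $M$ be a compact connected quaternionic K\"ahler manifold of
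  positive scalar curvature.  If some torus of isometries has only
  finitely many fixed points, then $M$ is homothetic to a Wolf space.  In
  particular, this holds if a compact Lie group acts isometrically on~$M$
  with cohomogeneity one.
\end{theorem}

\begin{proof}
  Enlarge the torus to a maximal torus of~$\hG$; its fixed-point set is
  still finite.  Proposition~\ref{prop:symmetric} applies with $G=\hG$,
  since the condition on~$s$ is then given by~(Z2).  So $M$ is homogeneous
  and has a geodesic symmetry at one point, and is thus a symmetric space.
  The last assertion follows from Lemma~\ref{lem:finite}.
\end{proof}

\section{The Highest-Weight Orbit}
\label{sec:orbit}
From now on $G$ is semi-simple and acts with cohomogeneity one.  We know
that $M$ is a Wolf space, and it remains to find the pairs $(\hg,\fg)$.
Let $z$, $s$, $\beta$ and $x=\pi(z)$ be as above, for the maximal
torus~$T$ of~$G$.  We consider separately the cases $s\notin\fg^{\C}$ and
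$s\in\fg^{\C}$.

\subsection{Horizontal Orbits}

\begin{proposition}
  \label{prop:horizontal}
  If $s\notin\fg^{\C}$, then $\fg\cong\su(n+1)$.
\end{proposition}

\begin{proof}
  By Proposition~\ref{prop:highest}(i), $\beta$ is not a weight
  of~$\fg^{\C}$.  So the sections $s_X$, for $X\in\fg^{\C}$, vanish at~$z$
  and hence along~$Gz$.  By \eqref{eq:contact} and~\eqref{eq:orbit}, the
  space $A=T_z(Gz)$ is a complex subspace of~$F_z$ on which $\omega$ is
  zero.  Regarding $A$ as the subspace $T_x(Gx)$ of~$T_xM$, we thus have
  $JA\perp A$.  Moreover, $A\ne0$, since otherwise the semi-simple
  group~$G$ would act on~$L_z$ by a non-trivial character.

  An element of~$\fg_x$ is both vertical and horizontal at~$z$, so $G_x^0$
  fixes~$z$.  This group therefore commutes with~$I$ and rotates the plane
  spanned by $J$ and~$K$, so it preserves $JA=KA$.  By
  Lemma~\ref{lem:finite}, $JA$ is the whole normal space.  Hence
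  $\dim_{\C}A=n$, and $G_x^0$ is transitive on the complex lines in~$JA$,
  and so on those in~$A$.

  By~\eqref{eq:orbit}, $Gz$ is a compact orbit of~$G^{\C}$ in the
  projective manifold~$Z$.  It is thus a flag manifold, and is
  simply-connected.  We have just seen that an invariant K\"ahler metric
  on~$Gz$ has constant holomorphic sectional curvature, so $Gz$
  is~$\CP(n)$ with a Fubini--Study metric.  The list of groups transitive
  on~$S^{2n+1}$ shows that $\fg$ acts on~$\CP(n)$ as $\su(n+1)$ or, for
  odd $n>1$, as $\lsp((n+1)/2)$.  The second possibility has reducible
  isotropy representation and is excluded.

  Finally, let $N$ be the identity component of the kernel of the action
  on~$Gz$.  It is semi-simple, so it cannot rotate the plane of $J$
  and~$K$.  Thus $N$ acts trivially on $A\oplus JA=T_xM$, and so is
  trivial.
\end{proof}

\subsection{Quaternionic Orbits}
\label{sec:quaternionic}
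Suppose that $s\in\fg^{\C}$, and grade $\hg^{\C}$ by $\lambda=\beta^\vee$,
using subscripts for degrees.  Let $\lsp(1)\subset\fg$ be the subalgebra
belonging to the root~$\beta$.  By Proposition~\ref{prop:highest}(i), the
degrees lie between $-2$ and~$2$, and the parts of degree~$\pm2$ are
contained in~$\lsp(1)^{\C}$.  As $\lambda(-1)$ is the symmetry at~$x$, the
even part of~$\hg$ is the isotropy algebra and the odd part is~$T_xM$.  The
complexification of the odd part is a sum of two-dimensional
$\lsp(1)$-modules.  So we may identify $T_xM$ with $\hg_1\cong\Hq^n$, in
such a way that $\lsp(1)$ acts by scalars and its centraliser acts
faithfully as a subalgebra of~$\lsp(n)$.

Write $\fg=\fh\oplus\fh'$, where $\fh$ is the simple ideal
containing~$\lsp(1)$.  Then $\beta$ is a long root of~$\fh$, and we choose
simple roots so that it is the highest root.  Let $\fk$ be the centraliser
of $\lsp(1)$ in~$\fh$, and $n_{\fh}$ the quaternionic dimension of the
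Wolf space of~$\fh$; both are given in Table~\ref{tab:Wolf}.  Let
$\fc\supset\fh'$ be the centraliser of~$\fh$ in~$\hg$.  Then
\begin{equation}
  \label{eq:splitting}
  \hg^{\C}=\fh^{\C}\oplus\fc^{\C}\oplus V,
\end{equation}
where $V$ is a sum of non-trivial irreducible $\fh$-modules.  The highest
weight~$\varpi$ of each summand has $\langle\varpi,\beta^\vee\rangle=1$,
because $V_2=0$.  Since $\beta^\vee$ is a sum of all the simple coroots
with positive integer coefficients, $\varpi$ is a fundamental weight.

The tangent space to~$Gx$ is~$\fh_1$, so the normal space is
$V_1\cong\Hq^k$, where
\begin{equation}
  \label{eq:n}
  n=n_{\fh}+k,\qquad k\geqslant1.
\end{equation}
The algebras $\fk$ and~$\fc$ act on~$V_1$ as commuting subalgebras
of~$\lsp(k)$.  The action of~$\fc$ is faithful, since $\fc$ acts trivially
on~$\fh_1$.

\begin{lemma}
  \label{lem:cases}
  One of the following holds\textup:
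  \begin{enumerate}
  \item[(a)] the image of~$\fk$ is~$\lsp(k)$, and $\fc=0$\textup;
  \item[(b)] $k=1$, the image of~$\fk$ is~$\un(1)$, and $\fh'=0$\textup;
  \item[(c)] the image of~$\fk$ is zero, and either $k=1$ or
    $\fh'=\fc=\lsp(k)$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  For $k=1$, the image of~$\fk$ is $\lsp(1)$, $\un(1)$ or zero; in the
  second case $\fc$ is Abelian, so its semi-simple subalgebra~$\fh'$
  vanishes.  Let $k\geqslant2$.  We have
  $\fg_x=\lsp(1)\oplus\fk\oplus\fh'$, and $G_x^0$ is transitive
  on~$S^{4k-1}$ by Lemma~\ref{lem:finite}.  The only transitive group on
  this sphere with a normal subgroup of dimension three is
  $\SP(k)\SP(1)$.  So $\fk\oplus\fh'$ maps onto the simple
  algebra~$\lsp(k)$.  One summand therefore maps onto~$\lsp(k)$ and the
  other to zero.
\end{proof}

\section{The Classification}
\label{sec:classification}

\begin{theorem}[Dancer \&\ Swann]
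  \label{thm:main}
  Let $M$ be a compact connected quaternionic K\"ahler manifold, and let
  $G$ be a compact semi-simple Lie group acting on~$M$ isometrically,
  almost effectively and with cohomogeneity one.  Then $M$ is homothetic
  to a Wolf space and $(M,\fg)$ appears in Table~\ref{tab:main}.  Every
  entry of the table occurs.
\end{theorem}

\begin{table}[htbp]
  \centering
  \renewcommand{\arraystretch}{1.25}
  \begin{tabular}{|c|c||c|c|}
    \hline
    $M$ & $\fg$ & $M$ & $\fg$\\
    \hline\hline
    $\HP(n)$ & $\lsp(n)$ & $\Gro_4(\R^{n+4})$ & $\so(n+3)$\\
    $\HP(m+k-1)$ & $\lsp(m)\oplus\lsp(k)$ & $\Gro_4(\R^7)$ & $\fg_2$\\
    $\HP(n)$ & $\su(n+1)$ & $G_2/\SO(4)$ & $\su(3)$\\
    $\Gr_2(\C^{n+2})$ & $\su(n+1)$ & $F_4/\SP(3)\SP(1)$ & $\so(9)$\\
    $\Gr_2(\C^{2m+2})$ & $\lsp(m+1)$ & $E_6/\SU(6)\SP(1)$ & $\ff_4$\\
    \hline
  \end{tabular}
  \medskip
  \caption{Semi-simple actions of cohomogeneity one.  Here
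  $m,k,n\geqslant1$, with $n\geqslant3$ for $\Gro_4(\R^{n+4})$.}
  \label{tab:main}
\end{table}

\begin{proof}
  We may replace $G$ by the image of its identity component in~$\hG$.  The
  scalar curvature is positive, as noted in~\S\ref{sec:hypotheses}, so $M$
  is a Wolf space by Theorem~\ref{thm:torus}.

  First suppose that $\fg\cong\su(n+1)$.  Then $\hg$ has rank at
  least~$n$.  By Table~\ref{tab:Wolf}, $\hg$ is $\lsp(n+1)$ or $\su(n+2)$,
  or else it is $\fg_2$, $\so(7)$ or $\so(8)$ with $n=2$, $3$ or~$4$
  respectively.  The last is impossible, since $\su(5)$ has no non-trivial
  real representation of dimension eight.  The other four pairs are in
  Table~\ref{tab:main}, as $\su(4)=\so(6)$.

  By Proposition~\ref{prop:horizontal}, we are left with the three cases
  of Lemma~\ref{lem:cases}.

  In case~(a), $\fg=\fh$, the algebra~$\fk$ has an ideal~$\lsp(k)$, and
  $V_1$ is its standard module~$\C^{2k}$.  Each summand of~$V$ has its
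  highest weight vector in~$V_1$, so $V$ is irreducible.  The simple roots
  of~$\fk$ are those of~$\fh$ orthogonal to~$\beta$.  Hence $\varpi$ is
  the fundamental weight of~$\fh$ at the node which, in the subdiagram
  of~$\lsp(k)$, defines~$\C^{2k}$.  The possible ideals are read off from
  Table~\ref{tab:Wolf}, remembering that $\su(2)=\so(3)=\lsp(1)$,
  $\so(4)=\lsp(1)\oplus\lsp(1)$, $\so(5)=\lsp(2)$ and $\su(4)=\so(6)$.
  Equations \eqref{eq:splitting} and~\eqref{eq:n} then give $\dim\hg$
  and~$n$, which determine~$\hg$:
  \begin{equation*}
    \begin{array}{cccccc}
      \fg & k & \dim V & n & \dim\hg & \hg\\
      \hline
      \lsp(m),\ m\geqslant2 & m-1 & 2m^2-m-1 & 2m-2 & 4m^2-1 & \su(2m)\\
      \so(m),\ m\geqslant6 & 1 & m & m-3 & m(m+1)/2 & \so(m+1)\\
      \so(7) & 1 & 8 & 4 & 29 & \text{none}\\
      \so(9) & 2 & 16 & 7 & 52 & \ff_4\\
      \fg_2 & 1 & 7 & 3 & 21 & \so(7)\\
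      \ff_4 & 3 & 26 & 10 & 78 & \fe_6
    \end{array}
  \end{equation*}
  (For $\so(8)$, each of the three ideals of~$\fk$ gives $\dim V=8$.)  All
  the resulting pairs are in Table~\ref{tab:main}.

  In case~(b), $\fk$ has non-trivial centre, so $\fg=\fh=\su(n_{\fh}+2)$.
  As $k=1$, this is $\su(n+1)$, which has already been treated.

  In case~(c), each highest weight~$\varpi$ of~$V$ vanishes on
  $\ker\beta$, so $\varpi=\beta/2$.  Half the highest root is integral
  only for $\fh=\lsp(m)$, $m\geqslant1$, and it is then the highest weight
  of~$\C^{2m}$.  The degree-one part of this module is a line, so $V$
  consists of $2k$ copies of~$\C^{2m}$.  Thus $n=m+k-1$ and
  \begin{equation*}
    \dim\hg=\dim\lsp(n+1)-\bigl(\dim\lsp(k)-\dim\fc\bigr)
    \geqslant\dim\lsp(n+1)-3.
  \end{equation*}
  The first two rows of Table~\ref{tab:Wolf} differ in dimension by
  $n(n+1)$.  So either $M=\HP(n)$, and $\fg$ is $\lsp(m)\oplus\lsp(k)$
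  or~$\lsp(n)$; or $n=1$, $\hg=\su(3)$, $\dim\fc=1$ and $\fg=\su(2)$.
  These pairs are also in Table~\ref{tab:main}.

  It remains to see that the entries occur.  By the slice theorem, it is
  enough to find a point whose stabiliser is transitive on the normal
  sphere.  For $\SU(n+1)$ acting on $\HP(n)$ with $n\geqslant2$, take a
  point of the orbit $\CP(n)$; the stabiliser contains $\SU(n)$, acting in
  the usual way on the normal space~$\C^n$.  For $n=1$ that entry repeats
  the first.  In every other entry, the standard subalgebra
  $\fg\subset\hg$ contains a long-root $\lsp(1)$ of~$\hg$.  At the
  corresponding point of~$M$, the normal space is $V_1\cong\Hq^k$, as
  in~\S\ref{sec:quaternionic}.  When $k=1$, this $\lsp(1)$ already
  generates a transitive group on~$S^3$.  The entries with $k>1$ are among
  those with $\fg=\lsp(m)\oplus\lsp(k)$, $\lsp(m)$, $\so(9)$ or~$\ff_4$,
  and $V=\C^{2m}\otimes\C^{2k}$, $\Lambda^2_0\C^{2m}$, $\C^{16}$
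  or~$\C^{26}$ respectively.  In each of these, the stabiliser acts
  on~$V_1$ through $\SP(k)\SP(1)$.
\end{proof}

\begin{remark}
  As in~\cite{DS}, the table records the manifold and the local
  isomorphism type of the group.  One entry may cover more than one
  action: for example, both $\SU(2)$ and $\SO(3)$ act on~$S^4$ with
  cohomogeneity one.  Semi-simplicity was needed only for the sign of the
  scalar curvature and for the table, so Theorem~\ref{thm:torus} also
  recovers the theorem of Podest\`a \&\ Verdiani~\cite{PV}.
\end{remark}

\end{document}
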